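# Property A for warped cones by a Lipschitz estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Roe's theorem that the warped cone over an amenable Lipschitz action has property A. A cancellation shows that the natural averaging map is Lipschitz on the whole cone, vertex included. Property A, properness and bounded geometry all follow from this estimate.

**AMS Classification:** 53C20; 43A07, 20F69

**Keywords:** Warped cone, amenable action, property A, Lipschitz map

---

The aim of this note is to simplify the proof of the following theorem of Roe [3, Theorem 3.4]: if a finitely generated group acts amenably, by Lipschitz homeomorphisms, on a compact manifold or finite simplicial complex, then the associated *warped cone* has Yu's *property A* [7]. The case of an amenable group is treated again in Willett's notes [6, Section 6.3], and Sawicki and Wu [5] proved a converse for free actions. The original proof of the full theorem is the simplest I know of in the literature.

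Roe takes maps that witness property A for the unwarped cone and averages them along orbits, with weights supplied by amenability. We keep his averaging formula and replace the argument around it. His bound for the error due to varying weights is small only far from the vertex. He therefore introduces 'property A at infinity' and proves a gluing lemma [3, 2.4 and 2.5], a device used again in [4, Proposition 5.2]. He also needs a description of the warped metric by chains, from which he separately derives properness and bounded geometry [3, 1.6, 1.7 and 1.10].

We need neither the gluing nor the chains. If the weights are chosen to be Lipschitz, they vary at rate $O(1/t)$ at height $t$ in the cone. Their variation has total mass zero, so we may subtract a common measure from those being averaged, and this gains a factor $t$. The two factors cancel, leaving a Lipschitz bound valid everywhere. The definition of the warped metric then finishes the proof, and the same bound gives properness and bounded geometry.

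The first section recalls the warped metric. The second recalls property A and proves an elementary lemma about rounding to a lattice. The third proves the theorem, using that lemma once at a small scale and once at a large one. The fourth, which is not needed for the theorem, gives brief proofs of Roe's partial converses along known lines.

## 1 Cones and the warped metric

Let $Y$ be a nonempty compact subset of the unit sphere in $\mathbb R^N$, and let
$$X=\{ty: t\ge 0,\ y\in Y\}$$
be the cone on $Y$. For points $x=ty$ and $x'=t'y'$ of $X$ we have $|t-t'|\le|x-x'|$, and therefore
$$t'|y-y'|\le |t'y-ty|+|ty-t'y'|\le 2|x-x'|. \tag{1}$$

**1.1 Example** A compact smooth manifold embeds smoothly in a sphere. A finite simplicial complex can be realized in an affine hyperplane missing the origin, and then projected radially to the sphere. These embeddings are bi-Lipschitz, and $X$ is the open cone of [3, 1.1(a)]. Deleting the part $t<1$, as is sometimes done, changes nothing below.

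Let $\Gamma$ be a group with finite generating set $S$ and word length $\ell$, acting on $Y$ by Lipschitz homeomorphisms. It acts on $X$ by $\gamma(ty)=t\,\gamma y$. If $\gamma$ is $K$-Lipschitz on $Y$, then by (1)
$$|\gamma x-\gamma x'|\le |t-t'|+Kt'|y-y'|\le(1+2K)|x-x'|,$$
so $\gamma$ is Lipschitz on $X$ as well.

**1.2 Definition** The *warped metric* $d_\Gamma$ is the supremum of all pseudometrics $\rho$ on $X$ such that
$$\rho(x,x')\le|x-x'|,\qquad \rho(x,sx)\le1\qquad(x,x'\in X,\ s\in S). \tag{2}$$
The *warped cone* $\mathcal O_\Gamma Y$ is the space $(X,d_\Gamma)$.

The supremum is itself a pseudometric satisfying (2), and it dominates $\min\{1,|x-x'|\}$. So it is the greatest *metric* satisfying (2), as in [3], and it induces the Euclidean topology. Note that $d_\Gamma(x,\gamma x)\le\ell(\gamma)$. The notation $B(x;r)$ will always mean a closed *Euclidean* ball.

**1.3 Lemma** *Let $\varepsilon>0$, and let $g$ be a map from $X$ to a normed space such that*
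$$\|g(x)-g(x')\|\le\varepsilon|x-x'|,\qquad \|g(x)-g(sx)\|\le\varepsilon\qquad(x,x'\in X,\ s\in S).$$
*Then $g$ is $\varepsilon$-Lipschitz for $d_\Gamma$.*

**Proof** The pseudometric $\varepsilon^{-1}\|g(x)-g(x')\|$ satisfies (2). ∎

## 2 Property A and rounding

We write $\operatorname{Prob}(Z)$ for the set of Radon probability measures on $Z$, with the total variation norm. A metric space is *proper* if its closed balls are compact. It has *bounded geometry* if there is $a>0$ such that, for each $r$, the $a$-separated subsets of its $r$-balls have uniformly bounded cardinality.

**2.1 Definition** [3, 2.1] Let $(Z,d)$ be a metric space. A map $g\colon Z\to\operatorname{Prob}(Z)$ is *uniformly localized* if, for some $r$, every $g(z)$ is supported within distance $r$ of $z$. A proper space $Z$ of bounded geometry has *property A* if it admits uniformly localized, weak-$*$ continuous maps $g_n$ such that, for every $c>0$,
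$$\sup_{d(z,z')<c}\|g_n(z)-g_n(z')\|\to0\qquad(n\to\infty).$$

To obtain such maps, it suffices to find a uniformly localized $\varepsilon$-Lipschitz map for each $\varepsilon>0$. The use of small Lipschitz constants in this way goes back to Gromov's treatment of asymptotic dimension [2]; for property A, compare [1]. For subsets of Euclidean space, ordinary multilinear interpolation supplies the maps.

**2.2 Lemma** *Let $A\subseteq\mathbb R^N$ be closed and nonempty, and let $R>0$. There is a map $f\colon\mathbb R^N\to\operatorname{Prob}(A)$ such that*

(i) *$f$ is $(4N/R)$-Lipschitz;*

(ii) *if $x\in A$, then $f(x)$ is supported in $B(x;R)$;*

(iii) *as $x$ ranges over a bounded set, the measures $f(x)$ are all supported in one finite set.*

**Proof** Put $h=R/(2\sqrt N)$. Define $\lambda\colon\mathbb R\to\operatorname{Prob}(h\mathbb Z)$ by sending each point of $h\mathbb Z$ to its Dirac mass and interpolating linearly. This map is $(2/h)$-Lipschitz. The product measure
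$$\Lambda(x)=\lambda(x_1)\otimes\dots\otimes\lambda(x_N)$$
is supported in $h\mathbb Z^N\cap B(x;R/2)$. Changing one coordinate at a time gives
$$\|\Lambda(x)-\Lambda(x')\|\le\frac2h\sum_i|x_i-x_i'|\le\frac{4N}R|x-x'|.$$
Fix a map sending each point of $h\mathbb Z^N$ to a nearest point of $A$, and let $f(x)$ be the pushforward of $\Lambda(x)$ under this map. Pushing forward does not increase norms, so (i) holds. If $x\in A$, the points in the support of $\Lambda(x)$ move by at most $R/2$, which gives (ii). A bounded set contains only finitely many lattice points, which gives (iii). ∎

## 3 From amenable actions to property A

Let $\Gamma$ act on $\operatorname{Prob}(\Gamma)$ by $(s\mu)(\gamma)=\mu(s^{-1}\gamma)$. The action on $Y$ is *amenable* if there are weak-$*$ continuous maps $y\mapsto\nu^n_y$ from $Y$ to $\operatorname{Prob}(\Gamma)$ such that $\sup_y\|\gamma\nu^n_y-\nu^n_{\gamma y}\|\to0$ for each $\gamma\in\Gamma$. A routine approximation makes these maps Lipschitz.

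**3.1 Lemma** *If the action is amenable and $\varepsilon>0$, there are a finite set $F=F^{-1}\subseteq\Gamma$ and a Lipschitz map $\mu\colon Y\to\operatorname{Prob}(F)$ such that*
$$\|s\mu_y-\mu_{sy}\|\le\varepsilon\qquad(y\in Y,\ s\in S).$$

**Proof** Choose $\nu=\nu^n$ satisfying this inequality with $\varepsilon/3$ in place of $\varepsilon$. The identity $\|\nu_y-\nu_z\|=2\sum_\gamma(\nu_y(\gamma)-\nu_z(\gamma))_+$ and dominated convergence show that $\nu$ is norm continuous. By compactness there is $r>0$ such that $\|\nu_y-\nu_z\|\le\varepsilon/6$ whenever $|y-z|\le r$.

Let $p$ be the map given by Lemma 2.2 for the set $Y$ and the radius $r$. The measures $p(y)$, $y\in Y$, are supported in one finite set $Z\subseteq Y$. For each $z\in Z$ choose a finitely supported probability measure $\nu_z'$ within $\varepsilon/6$ of $\nu_z$, and put
$$\mu_y=\sum_{z\in Z}p(y)(z)\,\nu'_z.$$
Then $\mu$ is Lipschitz because $p$ is, and its values are supported in one finite symmetric set $F$. Finally $\|\mu_y-\nu_y\|\le\varepsilon/3$ for all $y$, which gives the required inequality. ∎

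**3.2 Theorem** (Roe) *Let $Y$ be a compact manifold, a finite simplicial complex, or any other nonempty compact subset of a Euclidean unit sphere. If a finitely generated group $\Gamma$ acts amenably on $Y$ by Lipschitz homeomorphisms, then $\mathcal O_\Gamma Y$ is a proper space of bounded geometry with property A.*

**Proof** Fix $\varepsilon>0$ and take $F$ and $\mu$ from Lemma 3.1. Let $L\ge1$ be a common Lipschitz constant for $\mu$ and for the elements of $F$ acting on the Euclidean cone $X$. Put $\delta=\varepsilon/(3L)$, and let $f\colon\mathbb R^N\to\operatorname{Prob}(X)$ be the $\delta$-Lipschitz map given by Lemma 2.2 with $R=4N/\delta$. For $x=ty\in X$ define
$$g(x)=\sum_{\gamma}\mu_y(\gamma)\,f(\gamma^{-1}x)\in\operatorname{Prob}(X).$$
At the vertex this equals $f(0)$, whichever $y$ is used. The measure $g(x)$ has finite support contained in $\bigcup_{\gamma\in F}B(\gamma^{-1}x;R)$. So $g$ is uniformly localized for $d_\Gamma$, with radius $R+\max_F\ell$.

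We check the two hypotheses of Lemma 1.3. For $s\in S$, reindexing the sum for $g(x)$ gives
$$g(x)-g(sx)=\sum_\gamma(s\mu_y-\mu_{sy})(\gamma)\,f(\gamma^{-1}sx),$$
which has norm at most $\varepsilon$.

Next let $x'=t'y'$. Since $\mu_y-\mu_{y'}$ has total mass zero,
$$
\begin{aligned}
g(x)-g(x')={}&\sum_\gamma\mu_y(\gamma)\,\bigl[f(\gamma^{-1}x)-f(\gamma^{-1}x')\bigr]\\
&+\sum_\gamma(\mu_y-\mu_{y'})(\gamma)\,\bigl[f(\gamma^{-1}x')-f(0)\bigr].
\end{aligned}
$$
As $|\gamma^{-1}x'|=t'$, the last bracket has norm at most $\delta t'$. Hence, by (1),
$$\|g(x)-g(x')\|\le\delta L|x-x'|+\delta L\,t'|y-y'|\le3\delta L|x-x'|=\varepsilon|x-x'|.$$
By Lemma 1.3, $g$ is $\varepsilon$-Lipschitz for $d_\Gamma$. Taking $\varepsilon=1/n$ gives the maps required in Definition 2.1.

The same map yields properness and bounded geometry. If $d_\Gamma(x,x')\le1/\varepsilon$, then $\|g(x)-g(x')\|<2$, so the two supports meet. Thus $|\gamma^{-1}x-\eta^{-1}x'|\le2R$ for some $\gamma,\eta\in F$, and so $x'\in B(\eta\gamma^{-1}x;2LR)$. Every closed warped ball of radius $1/\varepsilon$ is therefore covered by $(\#F)^2$ Euclidean balls of radius $2LR$. Such a warped ball is compact. Since $d_\Gamma(x,x')\le|x-x'|$, the cardinalities of its $1$-separated subsets are bounded independently of its centre. As $\varepsilon$ was arbitrary, the proof is complete. ∎

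**3.3 Remark** Without the subtraction of $f(0)$, the second sum is estimated only by $\|\mu_y-\mu_{y'}\|$. This is the bound used in [3], and it is what forces the removal of a compact set there. Balancing weights of slope $1/t$ against vectors of size $t$ is a familiar idea: it is why the homogeneous extension of a Lipschitz map on a sphere is Lipschitz. Sawicki uses it in [4, Lemma 4.1] to assemble coarse embeddings of the levels of a cone.

## 4 Cones without property A

For completeness we recover the two obstructions of [3, 4.1 and 4.4], with no claim of novelty. The first proof reads off weights from disjoint balls around an orbit, in the spirit of [5, Theorem 4.2], and so avoids the description of property A by kernels. The second is Roe's, with the averaging arranged as in [4, Proposition 6.1].

Let $\Gamma$ be a finitely generated subgroup of a compact Lie group $G$, acting by left translation, and let $dy$ be Haar probability measure. Realize $G$ as a group of orthogonal matrices. It then lies in the unit sphere for the normalized Hilbert–Schmidt norm, $\Gamma$ acts isometrically on $X$, and $|t\gamma y-t\eta y|=t|\gamma-\eta|$. As in [4, Proposition 2.1],
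$$d_\Gamma(x,x')=\min_{\gamma\in\Gamma}\bigl(\ell(\gamma)+|\gamma x-x'|\bigr). \tag{3}$$
Indeed, the right side is a pseudometric satisfying (2), and it dominates $d_\Gamma$ by the triangle inequality.

**4.1 Proposition** (Roe) *If $\mathcal O_\Gamma G$ has property A, then $\Gamma$ is amenable.*

**Proof** Given $\varepsilon>0$, take a weak-$*$ continuous map $g$, uniformly localized with radius $r$, such that $\|g(sx)-g(x)\|\le\varepsilon$ for all $x\in X$ and $s\in S$. Fix $t$ so large that, for every $y$, the balls $B(t\gamma y;r)$ with $\ell(\gamma)\le r+2$ are disjoint. For these $\gamma$ put
$$m(\gamma)=\int_G g(ty)\bigl(B(t\gamma y;r)\bigr)\,dy,$$
where the integrand is upper semicontinuous. Put $m(\gamma)=0$ for all other $\gamma$. By (3), $m$ is a probability measure supported in $\{\ell\le r\}$.

If $s\in S$ and $\ell(\gamma)\le r+1$, substituting $sy$ for $y$ gives
$$m(\gamma s^{-1})=\int_G g(tsy)\bigl(B(t\gamma y;r)\bigr)\,dy.$$
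For longer $\gamma$, both $m(\gamma)$ and $m(\gamma s^{-1})$ vanish. By disjointness,
$$\sum_\gamma|m(\gamma s^{-1})-m(\gamma)|\le\int_G\|g(tsy)-g(ty)\|\,dy\le\varepsilon.$$
This is Reiter's condition for amenability. ∎

In particular, a nonabelian free subgroup of finite rank in $SO(3)$ gives a warped cone without property A.

**4.2 Proposition** (Roe) *If $\mathcal O_\Gamma G$ embeds uniformly in a Hilbert space $H$, then $\Gamma$ has the Haagerup property, that is, it carries a proper function of negative type.*

**Proof** Let $\Phi\colon X\to H$ satisfy
$$\rho_1(d_\Gamma(x,x'))\le\|\Phi(x)-\Phi(x')\|^2\le\rho_2(d_\Gamma(x,x')),$$
where the $\rho_i$ are nondecreasing and unbounded. We may assume $\Phi$ measurable, by making it constant on the pieces of a countable Borel partition of mesh at most $1$ and adjusting the $\rho_i$. Put
$$h_t(\gamma)=\int_G\|\Phi(t\gamma y)-\Phi(ty)\|^2\,dy.$$
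Then $h_t(\gamma\eta^{-1})$ is the squared distance in $L^2(G;H)$ between $y\mapsto\Phi(t\gamma y)$ and $y\mapsto\Phi(t\eta y)$. So $h_t$ has negative type.

For fixed $\gamma$ and large $t$, formula (3) gives $d_\Gamma(ty,t\gamma y)=\ell(\gamma)$ for every $y$. Hence $\rho_1(\ell(\gamma))\le h_t(\gamma)\le\rho_2(\ell(\gamma))$. A diagonal argument gives a pointwise limit of $h_t$ along some sequence $t\to\infty$, and this limit is proper and of negative type. ∎
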